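\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\Split}{\operatorname{split}}
\newcommand{\poly}{\operatorname{poly}}

\title{A Short Proof of the $(12/11+\varepsilon)$-Approximation for\\
Nonpreemptive Throughput Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In unweighted nonpreemptive throughput maximization, one must run as many jobs
as possible within their time windows on identical machines. Cherniavskii,
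Koshelev, Kupavskii, Moiseev, Ozhegov, and Shekhovtsov~\cite{CKK26} recently
obtained a randomized polynomial-time $(12/11+\varepsilon)$-approximation. We
give a much shorter proof of their theorem, for any number of machines and
binary-encoded input. Their analysis constructs a large fractional matching
between jobs and sampled slots. We examine a minimum vertex cover instead. One
lemma about this cover replaces the repair flow, its residual cut, the capacity
reservations, and the separate recovery of interior mass.
\end{abstract}

\section{Introduction}\label{sec:intro}
When a fractional schedule is rounded independently in different parts of the
time axis, some jobs are drawn twice and others are not drawn at all. The time
reserved for a second copy can often be given to a missing job, and a bipartite
matching finds the best such reassignment. The hard part is to show that this
matching is large. Earlier proofs exhibit a large fractional matching, which
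requires several kinds of assignment to share the same capacities. We ask what
must be true of the sample when the matching is small.

An instance has $M$ identical machines and $n$ jobs. Job $j$ has a processing
time $p_j>0$ and a window $W_j=[r_j,d_j)$, given by integers in binary. A
schedule runs each of its jobs once, without interruption, for $p_j$ time units
inside $W_j$, and no machine runs two jobs at the same time. We denote by $\OPT$
the largest number of jobs in a schedule and by $N$ the length of the input.

\subsection{Result and comparison}
We give a new proof of the main theorem of~\cite{CKK26}.

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. There is a randomized algorithm with running time
$n^{O_\varepsilon(1)}\poly(N)$ that, given an instance with any number of
identical machines, always outputs a feasible schedule, and schedules at least
$\OPT/(12/11+\varepsilon)$ jobs in expectation.
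\end{theorem}

Table~\ref{tab:comparison} compares the two proofs. Beyond linear programming
and bipartite matching, we quote three results: the planar separator theorem,
the bounded-differences inequality, and the algorithm of Im, Li, and
Moseley~\cite{ILM20} for many machines. As in~\cite{CKK26}, the last of these
serves only to reduce to a bounded number of machines.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{0.19\textwidth}p{0.42\textwidth}p{0.32\textwidth}@{}}
\toprule
Step & Proof in~\cite{CKK26} & This proof\\
\midrule
Size of the matching & Interior portions, boundary repairs, capacity
reservations, variance estimates & K\H{o}nig's theorem and one union bound\\[2pt]
Jobs to coordinate & Activity threshold, maximum flow, residual cut & Read off
the same vertex cover\\[2pt]
Regrouping & Separator preserving old groups; blocks are deleted & Ordinary
separator; all blocks are kept\\[2pt]
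Blocks & Iterated greedy refinement; enumeration when $\OPT$ is small & One
greedy sweep; no special case\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab:comparison}
\end{table}

\subsection{The idea behind the simplification}
Time is cut into blocks. A linear program of value $F\approx\OPT$ or more lets us
sample any bounded group of blocks jointly, with no job repeated inside the
group. Picture each job as an arc between the two blocks in which its window
ends. If two arcs cross, then the job with the smaller processing time fits one
of the two end slots of the other job.

By K\H{o}nig's theorem, the number of unmatched slots equals $|S|-|\Gamma(S)|$
for some set $S$ of sampled slots, where $\Gamma(S)$ is the set of jobs that fit
a slot of $S$. We greedily choose a tiny subset $R\subseteq S$ such that each
slot of $S$ has only a bounded number of neighbors outside $\Gamma(R)$. There are
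few possibilities for $R$, so $\Gamma(R)$ behaves like a set fixed before
sampling. Its jobs are drawn at most once on average and cause almost no loss.
The remaining loss comes from jobs outside $\Gamma(R)$ with both end slots in
$S$. By the choice of $R$, their arcs have few crossings. Thus the loss of every
sample is explained by one nearly noncrossing family of arcs.

\paragraph{The accounting.}
Two such families, drawn on opposite sides of the time axis, form a nearly planar
graph. A separator then gives bounded groups that split almost none of their
arcs. We can therefore sample three times, each time protecting the families
responsible for the earlier losses. No job is charged twice, and the total
duplication probability is at most $F/4$. Up to small errors, the best of the
three rounds loses at most $F/12$.

\subsection{Relation to earlier techniques}
Blocks and the configuration LP are due to Chuzhoy, Ostrovsky, and
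Rabani~\cite{COR06}. Armbruster, Grandoni, Tinguely, and Wiese~\cite{AGTW26}
introduced superblocks and the matching of jobs to sampled slots, and reached the
factor $4/3+\varepsilon$. Tong and Xu~\cite{TX26} found the exchange between
crossing jobs and the joint sampling of noncrossing ones, and reached
$17/13+\varepsilon$. From~\cite{CKK26} we take the tables on bounded groups of
blocks, the planarization of two families of arcs, and the averaging over three
groupings. We claim no novelty for the preprocessing. Its choice of scale
follows~\cite{AGTW26}, and we recall the device of letting a greedy sweep reuse
jobs from~\cite{ILM20}.

The new ingredient is Lemma~\ref{lem:rounding}. Its set $R$ is a
\emph{fingerprint} in the sense of Kleitman and Winston~\cite{KW82};
see~\cite{Sam15} for a survey. Summing over the fingerprints contained in a random
set is a standard step of the container method~\cite{BMS15,ST15}. Our
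contribution is to apply this method to a vertex cover of the job--slot graph and
to observe that the jobs it leaves over have few crossings. The algorithm changes
as a result: it chooses each grouping from the earlier samples, whereas
\cite{CKK26} computes all groupings before sampling.

\paragraph{Organization.}
Section~\ref{sec:model} sets up the linear program. Section~\ref{sec:coordination}
turns two sparse families into a grouping, and Section~\ref{sec:matching} extracts
a sparse family from a sample. Section~\ref{sec:algorithm} alternates these two
steps to prove Theorem~\ref{thm:main}. Appendix~\ref{sec:preprocessing} constructs
the blocks.

\section{Model and relaxation}\label{sec:model}
We may assume that $\varepsilon\le1$, that $n\ge1$, and that $r_j\ge0$ and
$p_j\le d_j-r_j$ for every job. Then $\OPT\ge1$. We treat $M$ as a constant;
Section~\ref{sec:algorithm} justifies this. Let $c\ge1$ be the absolute constant
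of the separator theorem quoted in Section~\ref{sec:coordination}, and put
\[
 Q=\lceil100c/\varepsilon\rceil,\qquad \delta=1/Q.
\]

Let $\cB$ be a partition of $[0,\infty)$ into finitely many half-open intervals,
called \emph{blocks}, and let $\cS$ be a coarser such partition, into
\emph{superblocks}. The last block and the last superblock are unbounded. A
\emph{boundary block} of $j$ is a block that meets $W_j$ but is not contained in
it. A job has at most two boundary blocks, and we call it \emph{two-sided} if it
has two. A \emph{slot} is a pair $(j,B)$ of a job and a block such that either
\begin{itemize}
\item $B$ is a boundary block of $j$ (a \emph{boundary slot}), or
\item the superblock containing $B$ lies inside $W_j$ (an \emph{interior slot}).
\end{itemize}
The slot $(j,B)$ lies in $B$, has \emph{owner} $j$, and has \emph{length} $p_j$.

\begin{lemma}[Preprocessing]\label{lem:preprocessing}
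In polynomial time one can compute $Q$ triples $(\cB,\cS,K)$, where $K\ge Q$ is an
integer bounded in terms of $M$ and $Q$, such that every triple satisfies
\begin{equation}\label{eq:counts}
 |\cB|\le\OPT,\qquad
 \#\{\text{bounded superblocks}\}\le\OPT/K^{8000}.
\end{equation}
For at least one triple there is a schedule of at least $(1-3\delta)\OPT$ jobs in
which each job $j$ runs inside a block $B$ with $(j,B)$ a slot, and each block
contains at most $K$ jobs.
\end{lemma}

The proof is in Appendix~\ref{sec:preprocessing}. Given a triple, define
\begin{equation}\label{eq:constants}
 m_0=1,\qquad L_i=(Km_i)^6,\qquad m_{i+1}=L_i^6.
\end{equation}
Round $i\in\{0,1,2\}$ will use groups of at most $m_i$ blocks. We have
$m_2=K^{1332}$ and $L_2=K^{7998}$, which explains the exponent
in~\eqref{eq:counts}. These constants are not optimized.

A \emph{pattern} on $G\subseteq\cB$ is a set of slots in the blocks of $G$, with
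distinct owners, such that each $B\in G$ contains at most $K$ of them and the
owners of these can be scheduled inside $B$ on the $M$ machines. The relaxation
has a variable $y_{jB}$ for each slot and a probability distribution $\mu_G$ on
the patterns on $G$ for each nonempty $G\subseteq\cB$ with $|G|\le m_2$. It
maximizes $\sum_{j,B}y_{jB}$ subject to
\begin{align*}
 \Pr_{Y\sim\mu_G}[(j,B)\in Y]&=y_{jB}
   &&\text{for all such $G$ and all slots $(j,B)$ with $B\in G$},\\
 y_j:=\sum_By_{jB}&\le1&&\text{for all jobs $j$}.
\end{align*}
To test whether at most $K$ jobs can be scheduled in a block, try all machine
assignments and orders, starting each job as early as possible. Since $|\cB|\le n$,
the program can be written down and solved in time $n^{O(Km_2)}\poly(N)$.

Solve it for all $Q$ triples, and fix from now on a triple and a solution of the
largest value $F$. The schedule in Lemma~\ref{lem:preprocessing} gives an integral
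solution for its triple, so
\begin{equation}\label{eq:F}
 F\ge(1-3\delta)\OPT.
\end{equation}
For a two-sided job $j$ with boundary blocks $B,B'$, put $h_j=y_{jB}y_{jB'}$, and
write $h(P)=\sum_{j\in P}h_j$. Since $h_j\le y_j^2/4\le y_j/4$, every set $P$ of
two-sided jobs satisfies
\begin{equation}\label{eq:quarter}
 h(P)\le F/4.
\end{equation}

\section{Coordinating two sparse families}\label{sec:coordination}
An \emph{$m$-grouping} $\cG$ is a partition of $\cB$ into groups of at most $m$
blocks, not necessarily consecutive. Let $\Split(\cG)$ be the set of two-sided jobs
whose boundary blocks lie in different groups. Two two-sided jobs \emph{cross} if
their four boundary blocks are distinct and alternate in time. A set $P$ of
two-sided jobs is \emph{$L$-sparse} if every $k\in P$ crosses at most $2L$ jobs
$j\in P$ with $p_j\le p_k$.

We use the following form of the planar separator theorem of Lipton and
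Tarjan~\cite[Theorem~2]{LT80}. There is an absolute constant $c\ge1$ such that,
given a planar graph on $v$ vertices and an integer $m\ge1$, one can find in
polynomial time at most $cv/\sqrt m$ vertices whose removal leaves only components
with at most $m$ vertices.

\begin{lemma}[Coordination]\label{lem:coordination}
Let $L\ge K^3$ be an integer. Given two $L$-sparse sets $P$ and $P'$, one can
compute in polynomial time an $L^6$-grouping $\cG$ with
\[
 h\bigl((P\cup P')\cap\Split(\cG)\bigr)\le\delta\,\OPT.
\]
\end{lemma}
\begin{proof}
Place the $b=|\cB|$ blocks as points on a line, in their order. For every pair of
blocks that is the boundary pair of a job in $P$, choose one such job and draw a
semicircular arc above the line. Order these arcs by the processing times of the
chosen jobs. Each arc crosses at most $2L$ earlier arcs, so greedy coloring
divides them into $2L+1$ crossing-free classes. Each class is a simple outerplanar
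graph and has at most $2b$ arcs. Hence there are at most $6Lb$ arcs and at most
$12L^2b$ crossings. Draw $P'$ in the same way below the line. Perturb the arcs so
that no three share a crossing point, and make each crossing point a vertex. The
result is a planar graph with at most $25L^2b$ vertices.

The separator theorem with $m=L^6$ gives a separator of at most $25cb/L$ vertices.
Let $Z$ consist of the blocks in the separator, together with the four ends of the
two arcs through each crossing point in the separator. Then
$|Z|\le100cb/L\le Qb/L$. An arc with both ends outside $Z$ avoids the separator.
These arcs therefore divide $\cB\setminus Z$ into connected components of at most
$L^6$ blocks. Let $\cG$ consist of these components and the singletons of $Z$.

A job $j\in P\cup P'$ that is split by $\cG$ has a boundary block $B\in Z$, and
$h_j\le y_{jB}$. Also $\sum_jy_{jB}\le K$, because a pattern has at most $K$ slots
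in $B$. The total weight of these jobs is thus at most
$K|Z|\le Qb/K^2\le\delta\,\OPT$.
\end{proof}

\section{Matching the sampled slots}\label{sec:matching}
To \emph{sample} an $m_2$-grouping $\cG$, draw a pattern from $\mu_G$ independently
for each $G\in\cG$, and let $X$ be the union of these patterns. Let $X_j$ be the
number of slots of $X$ owned by $j$. For a two-sided job $j$, let $V_j$ indicate
that both of its boundary slots are in $X$. No pattern repeats an owner, so
\begin{equation}\label{eq:means}
 \E X_j=y_j,\qquad \E V_j=h_j\cdot\one[j\in\Split(\cG)].
\end{equation}

A job $j$ \emph{fits} a slot $(k,B)$ if $j=k$, or if $B\subseteq W_j$ and
$p_j\le p_k$. Write $\Gamma(s)$ for the set of jobs that fit the slot $s$, and
$\Gamma(S)=\bigcup_{s\in S}\Gamma(s)$. This relation does not depend on the sample.
Let $\nu(X)$ be the size of a maximum matching between the slots of $X$ and the
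jobs that fit them.

Such a matching gives a schedule of $\nu(X)$ jobs. Indeed, in each block take a
schedule of the owners of the sampled slots. This gives every slot of $X$ a
machine and a time interval, without overlaps. Run each matched job from the start
of the interval of its slot. By the definition of fitting, the job stays inside
that interval and inside its window. In particular, $\nu(X)\le\OPT$.

\begin{lemma}[Rounding]\label{lem:rounding}
Let $i\in\{0,1,2\}$, and let $X$ be a sample of an $m_i$-grouping $\cG$. From $X$
one can compute in polynomial time an $L_i$-sparse set $P$ such that
\[
 \E\bigl[\nu(X)+h(P\cap\Split(\cG))\bigr]\ge F-\delta\,\OPT.
\]
\end{lemma}

We use the bounded-differences inequality~\cite{McD89} in its exponential-moment
form, which is Hoeffding's lemma applied to one variable at a time. If $f$ is a
function of at most $g$ independent random variables, and changing one variable
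changes $f$ by at most $\beta$, then for all $\lambda>0$,
\begin{equation}\label{eq:mcdiarmid}
 \E\, e^{\lambda(\E f-f)}\le e^{\lambda^2\beta^2g/8}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Put $\beta=Km_i$, $L=L_i=\beta^6$, and $\rho=2\,\OPT/L$. There are at most $\OPT$
groups, and each contributes at most $\beta$ slots to $X$.

\paragraph{Every set of slots defines a sparse family.}
For an arbitrary set $R$ of slots, let $P_R$ be the set of two-sided jobs
$k\notin\Gamma(R)$ such that both boundary slots $s$ of $k$ satisfy
\begin{equation}\label{eq:light}
 |\Gamma(s)\setminus\Gamma(R)|\le L.
\end{equation}
Suppose that $j,k\in P_R$ cross and $p_j\le p_k$. One boundary block of $k$ lies
strictly between those of $j$, and hence inside $W_j$. So $j$ fits one of the two
boundary slots of $k$. As $j\notin\Gamma(R)$, condition~\eqref{eq:light} allows at
most $2L$ such jobs $j$ for each $k$. Thus $P_R$ is $L$-sparse.

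Associate with $R$ the quantity
\begin{equation}\label{eq:Phi}
 \Phi_R(X)=|\Gamma(R)|+\sum_{j\notin\Gamma(R)}X_j-\sum_{j\in P_R}V_j,
\end{equation}
and let $\overline\Phi_R$ be its mean when $R$ is held fixed. By~\eqref{eq:means}
and $y_j\le1$,
\begin{equation}\label{eq:Phimean}
 \overline\Phi_R\ge F-h(P_R\cap\Split(\cG)).
\end{equation}

\paragraph{A vertex cover yields a small set $R$.}
We show that from every outcome $X$ one can compute a set $R$ with
\begin{equation}\label{eq:fingerprint}
 R\subseteq X,\qquad |R|\le\rho,\qquad \nu(X)\ge\Phi_R(X).
\end{equation}
Compute a minimum vertex cover of the bipartite graph between $X$ and the jobs,
and let $S$ be the set of slots of $X$ outside the cover. The cover contains
$X\setminus S$ and $\Gamma(S)$, so K\H{o}nig's theorem gives
\begin{equation}\label{eq:konig}
 \nu(X)\ge|X\setminus S|+|\Gamma(S)|
 =\sum_j\bigl(X_j-S_j+\one[j\in\Gamma(S)]\bigr),
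\end{equation}
where $S_j$ counts the slots of $S$ owned by $j$. In particular,
$|\Gamma(S)|\le\OPT$.

Begin by putting into $R$ one longest slot of $S$ from each bounded superblock
that contains a slot of $S$. Then, as long as some $s\in S$
violates~\eqref{eq:light}, add it to $R$. The first stage uses at most $\OPT/L$
slots by~\eqref{eq:counts}. So does the second, since each addition enlarges
$\Gamma(R)\subseteq\Gamma(S)$ by more than $L$ jobs. Hence $|R|\le\rho$.

Now compare \eqref{eq:konig} with \eqref{eq:Phi} one job at a time. A job in
$\Gamma(R)$ contributes at least $1$ to the former and exactly $1$ to the latter.
Let $j\notin\Gamma(R)$. If $j$ owned an interior slot in $S$, then the superblock
of that slot would lie inside $W_j$, and $j$ would fit the slot of $R$ chosen
there in the first stage. So $j$ owns only boundary slots in $S$, and $S_j\le2$.
\begin{itemize}
\item If $S_j\le1$, then $j$ contributes at least $X_j$ to~\eqref{eq:konig},
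because a job fits its own slots. It contributes at most $X_j$ to~\eqref{eq:Phi}.
\item If $S_j=2$, then both boundary slots of $j$ lie in $S$ and so
satisfy~\eqref{eq:light}. Thus $j\in P_R$ and $V_j=1$, and $j$ contributes $X_j-1$
to both expressions.
\end{itemize}
This proves~\eqref{eq:fingerprint}. Break all ties by a fixed rule, call the
resulting set $R^*=R^*(X)$, and output $P=P_{R^*}$. With
$\Delta_R=\overline\Phi_R-\Phi_R(X)$, inequalities \eqref{eq:Phimean}
and~\eqref{eq:fingerprint} give
\[
 \nu(X)+h(P\cap\Split(\cG))\ge F-\Delta_{R^*}.
\]
It remains to show that $\E\Delta_{R^*}\le\delta\,\OPT$.

\paragraph{A union bound over the small sets.}
Fix a set $R$ of at most $\rho$ slots. Adding a slot to $X$ increases $\Phi_R(X)$
by $0$ or $1$. Changing the pattern of one group therefore changes $\Phi_R(X)$ by
at most $\beta$. Condition on the patterns of the at most $\rho$ groups in which
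the slots of $R$ lie. This decides whether $R\subseteq X$, and it moves the mean of
$\Phi_R(X)$ by at most $\beta\rho$. Applying~\eqref{eq:mcdiarmid} to the other
groups, we obtain
\[
 \E\bigl[\one[R\subseteq X]\,e^{\lambda\Delta_R}\bigr]
 \le\Pr[R\subseteq X]\,
 \exp\bigl(\lambda\beta\rho+\lambda^2\beta^2\,\OPT/8\bigr).
\]
The sum of $\Pr[R\subseteq X]$ over all these $R$ is the expected number of subsets
of $X$ of size at most $\rho$. This number never exceeds
\[
 \sum_{R\subseteq X}L^{\rho-|R|}=L^\rho(1+1/L)^{|X|}
 \le\exp\bigl(\rho\ln L+\beta\,\OPT/L\bigr).
\]
Since $R^*$ is always one of these subsets, Jensen's inequality gives
\[
 \E\Delta_{R^*}\le\frac1\lambda\ln\E\, e^{\lambda\Delta_{R^*}}
 \le\beta\rho+\frac{\lambda\beta^2\,\OPT}{8}
   +\frac{\rho\ln L+\beta\,\OPT/L}{\lambda}.
\]
Take $\lambda=\beta^{-3}$. As $\beta\ge Q\ge100$, the right-hand side is
\[
 \Bigl(\frac2{\beta^5}+\frac1{8\beta}+\frac{12\ln\beta+\beta}{\beta^3}\Bigr)\OPT
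 \le\frac{\OPT}{\beta}\le\delta\,\OPT.\qedhere
\]
\end{proof}

\section{The algorithm and its analysis}\label{sec:algorithm}
Solve the relaxation, and let $\cG_0$ be the grouping into single blocks. In round
$i=0,1,2$, sample $\cG_i$ with fresh randomness. Compute a maximum matching, of
size $\nu_i$, and the $L_i$-sparse set $P_i$ of Lemma~\ref{lem:rounding}. Between
rounds, regroup by Lemma~\ref{lem:coordination}: obtain $\cG_1$ from
$(P_0,\varnothing)$ with $L=L_0$, and $\cG_2$ from $(P_0,P_1)$ with $L=L_1$. Return
the schedule given by the largest of the three matchings.

The set $P_0$ is $L_1$-sparse because $L_0\le L_1$, and $\cG_i$ is an
$m_i$-grouping by~\eqref{eq:constants}. So the hypotheses of both lemmas hold each
time they are used.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $M$ be a constant. Put $U_0=\varnothing$, $U_1=P_0$, and
$U_2=P_0\cup P_1$. For every outcome,
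\[
 \sum_{i=0}^2h(P_i\cap\Split(\cG_i))
 \le\sum_{i=0}^2h(P_i\setminus U_i)+\sum_{i=1}^2h(U_i\cap\Split(\cG_i))
 \le\frac F4+2\delta\,\OPT.
\]
The last step uses~\eqref{eq:quarter} for the union of the disjoint sets
$P_i\setminus U_i$, and Lemma~\ref{lem:coordination} for the second sum. Apply
Lemma~\ref{lem:rounding} to each round, conditionally on the earlier rounds, and
add the three inequalities:
\[
 \E[\nu_0+\nu_1+\nu_2]\ge3F-\frac F4-5\delta\,\OPT.
\]
Together with~\eqref{eq:F}, this yields
\[
 \E\max_i\nu_i\ge\frac{11}{12}F-\frac53\delta\,\OPT
 \ge\Bigl(\frac{11}{12}-5\delta\Bigr)\OPT.
\]

The algorithm makes at most $3n$ draws from explicit rational distributions. With
polynomially many fair bits, each draw can be simulated within total variation
distance $\delta/(3n)$ by a distribution on the same patterns. This keeps the
output feasible and lowers its expected size by at most $\delta\,\OPT$. Since
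$\delta\le\varepsilon/100$ and $\varepsilon\le1$,
\[
 \Bigl(\frac{11}{12}-6\delta\Bigr)\Bigl(\frac{12}{11}+\varepsilon\Bigr)
 \ge1+\frac{11}{12}\varepsilon-13\delta\ge1,
\]
which is the required ratio. Every step takes time polynomial in $N$ and in the
size of the linear programs, so the total is $n^{O_{\varepsilon,M}(1)}\poly(N)$.

Now let $M$ be part of the input. Im, Li, and Moseley~\cite{ILM20} prove that there
is an absolute constant $C$ with the following property. For each fixed $\eta>0$,
a randomized polynomial-time algorithm finds a feasible schedule of expected size
at least $(1-C\sqrt{(\ln M)/M}-\eta)\OPT$ for every unweighted instance with
binary-encoded data and $M\ge2$ machines. With $\eta=1/24$, this is at least
$\frac{11}{12}\OPT$ once $M$ exceeds an absolute constant $M_\star$. We run their
algorithm when $M>M_\star$ and the algorithm above otherwise.
\end{proof}

\subsection{Dependence on the accuracy}
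The caps constructed in Appendix~\ref{sec:preprocessing} satisfy
$K\le K_0^{8001^Q}$, where $K_0=O(Q^3)$ for $M\le M_\star$. Since $Km_2=K^{1333}$
and $Q=O(1/\varepsilon)$, the running time for $n\ge2$ is
$n^{2^{2^{O(1/\varepsilon)}}}\poly(N)$. This matches the explicit bound
of~\cite{CKK26}.

\appendix
\section{Proof of the preprocessing lemma}\label{sec:preprocessing}
We first cut the time axis into small cells and then merge cells at a suitable
scale.

\subsection{One greedy sweep}
Put $A=MQ^3$ and $K_0=(M+1)A$. Start a clock at $t=0$. Call a job $j$
\emph{available} if it has been picked fewer than $Q^2$ times, has not been picked
since the latest cut (or since the start, if there is no cut yet), and satisfies
$\max\{t,r_j\}+p_j\le d_j$. While some job is available, pick one that minimizes
$\max\{t,r_j\}+p_j$, run it so that it ends at this time, and advance the clock to
this time. After every $A$ picks, make a cut at the current clock value.

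The runs are disjoint, so at most $\OPT$ distinct jobs are picked and there are at
most $Q^2\,\OPT$ picks. The number $q$ of cuts therefore satisfies
\begin{equation}\label{eq:cuts}
 q\le Q^2\,\OPT/A=\delta\,\OPT/M.
\end{equation}
The cuts divide $[0,\infty)$ into $q+1$ \emph{cells}, each containing at most $A$
runs. Call a job \emph{heavy} if it was picked $Q^2$ times, and \emph{light}
otherwise. A heavy job has runs in $Q^2$ different cells.

We claim that any schedule runs at most $K_0$ light jobs inside a cell $I$. At most
$A$ of them were picked in $I$. Let $j$ be any other one, and let
$[u,v)\subseteq I$ be its execution interval. The last clock value $t\le u$ lies in
$I$, and $j$ was available at that moment. So the sweep made another pick in $I$,
and that run ended in $(u,v]$. On one machine the intervals $(u,v]$ are disjoint,
so each machine runs at most $A$ such jobs. This proves the claim.

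Take an optimal schedule and drop the jobs that run across a cut.
By~\eqref{eq:cuts}, at least $(1-\delta)\OPT$ jobs remain. Mark each cell
independently with probability $\delta$, and form a new schedule as follows. In an
unmarked cell, keep only the light jobs. In a marked cell, discard everything and
use the sweep's runs of heavy jobs, on one machine. Finally delete repeated copies
of heavy jobs. Every cell now holds at most $K_0$ jobs. Each remaining light job
survives with probability $1-\delta$, and each heavy job appears with probability
\[
 1-(1-\delta)^{Q^2}\ge1-e^{-Q}\ge1-\delta.
\]
Hence there is a schedule $\sigma$ of at least $(1-\delta)^2\,\OPT$ jobs that runs
every job inside a cell and has at most $K_0$ jobs per cell.

\subsection{Choosing the scale}
Put $K_{\ell+1}=K_\ell^{8001}$ for $0\le\ell<Q$. For $0\le\ell\le Q$, let
$\Pi_\ell$ be the partition of $[0,\infty)$ that keeps every $(K_\ell/K_0)$-th cut.
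Since $K_\ell$ divides $K_{\ell+1}$, the partition $\Pi_{\ell+1}$ is coarser than
$\Pi_\ell$. The algorithm outputs the triples
\[
 (\cB,\cS,K)=(\Pi_\ell,\Pi_{\ell+1},K_\ell),\qquad 0\le\ell<Q.
\]
By~\eqref{eq:cuts} we have $q<\OPT$, so $|\cB|\le q+1\le\OPT$. The number of
bounded superblocks is at most $qK_0/K_{\ell+1}\le\OPT/K_\ell^{8000}$. This
proves~\eqref{eq:counts}. A block consists of at most $K_\ell/K_0$ cells and thus
holds at most $K_\ell$ jobs of $\sigma$.

Let $j$ be a job of $\sigma$, and let $I_0\subseteq I_1\subseteq\dots\subseteq I_Q$
be the intervals of $\Pi_0,\dots,\Pi_Q$ in which it runs. They all meet $W_j$. The
pair $(j,I_\ell)$ fails to be a slot of the $\ell$-th triple only if
$I_\ell\subseteq W_j$ and $I_{\ell+1}\not\subseteq W_j$, and this happens for at
most one $\ell$. For some $\ell$, therefore, it happens to at most a $\delta$
fraction of the jobs of $\sigma$. Deleting these jobs leaves at least
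$(1-\delta)^3\,\OPT\ge(1-3\delta)\OPT$ jobs, which proves
Lemma~\ref{lem:preprocessing}.\qed

\end{document}
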